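\documentclass[reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathbb E}
\newcommand\one{\mathbf 1}
\newcommand\e{\mathrm e}
\renewcommand{\d}{\mathrm d}
\newcommand\eps{\varepsilon}
\newcommand\vphi{\varphi}
\newcommand\cC{\mathcal C}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\begin{document}

\title[Eigenfunction entropy and level repulsion]{Eigenfunction entropy equals level repulsion in Anderson and network models}
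\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the mean Shannon entropy of the eigenfunctions of a disordered system is determined by the pair correlations of its eigenvalues. For unitary models with independent uniform phases this is an exact identity. For the Anderson model on $\Z^d$ whose single-site distribution has a Cauchy component, of arbitrarily small width, it holds up to a bounded error in every dimension and at every energy and disorder. This proves, for these models, the Bogomolny--Giraud relation $\chi+D_1=1$, with the level compressibility $\chi$ averaged over scales. As applications we show that $\chi=1$ in pure point spectrum, that $\chi=0$ in absolutely continuous spectrum, and that in general $1-\chi$ is the dimension of the spectral measure. We also obtain an optimal bound on the number variance and a converse to Minami's theorem.
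\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be a set with $N\ge2$ elements, typically a cube in $\Z^d$, and let
\begin{equation}\label{defH}
H=H_0+V\quad\text{on}\quad\ell^2(\Lambda),
\end{equation}
where $H_0$ is self-adjoint and $V$ is a potential with independent values $V_x$. We write $\lambda_1,\dots,\lambda_N$ for the eigenvalues of $H$, $\vphi_1,\dots,\vphi_N$ for orthonormal eigenfunctions, and $P(I)$ for the spectral projection of an interval $I$.

Suppose the $V_x$ have densities bounded by $\rho_\infty$. Then for intervals $I$ and $I_1\subset I_2$,
\begin{align}
\E\tr P(I)&\le\rho_\infty\abs IN,\label{wegner}\\
\E\bigl\{\tr P(I_1)\,(\tr P(I_2)-1)\bigr\}&\le\rho_\infty^2\abs{I_1}\abs{I_2}N^2.\label{minami}
\end{align}
The first bound is due to Wegner \cite{W}. The second is the extension of Minami's estimate \cite{M} by Combes, Germinet and Klein \cite[Theorem~2.1]{CGK}. Together with exponential localization they yield Poisson statistics \cite{M,GK}.

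These bounds hold in every spectral regime, so they cannot tell the regimes apart. The eigenvalues are nevertheless expected to do so: they should be uncorrelated where the eigenfunctions are localized and should repel where they are extended (see \cite{AW} for a discussion). A standard measure of repulsion is the \emph{level compressibility} $\chi$, the ratio of the variance to the mean of the number of eigenvalues in a short interval that contains many of them \cite{AZKS}. One expects $\chi=1$ in an insulator, $\chi=0$ in a metal, and $0<\chi<1$ at an Anderson transition. A standard measure of the extent of a normalized function is its entropy
\begin{equation}
S(\vphi)=-\sum_{x\in\Lambda}\abs{\vphi(x)}^2\log\abs{\vphi(x)}^2 .
\end{equation}
If the mean entropy of the eigenfunctions grows like $D_1\log N$, then $D_1\in[0,1]$ is called their \emph{information dimension}.

A relation between $\chi$ and a fractal dimension of the eigenfunctions was first proposed by Chalker, Kravtsov and Lerner \cite{CKL}; it turned out to be accurate only for weakly multifractal states. On the basis of perturbative and numerical calculations, Bogomolny and Giraud \cite{BG} conjectured that critical systems satisfy
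\begin{equation}\label{BG}
\chi+D_1=1 .
\end{equation}
Further numerical support, including Anderson models in several dimensions, is given in \cite{JHKAV}. We are not aware of an earlier proof.

In this article we derive \eqref{BG} from an identity that needs no assumption of criticality. If $\chi(\eta)$ is the compressibility at energy resolution $\eta$, the identity reads
\begin{equation}\label{informal}
\text{mean entropy of an eigenfunction}=\int_{1/N}^1\bigl(1-\chi(\eta)\bigr)\frac{\d\eta}\eta+O(1).
\end{equation}
So each scale on which the levels repel contributes a definite amount of entropy to the eigenfunctions, and up to a bounded term there is no other contribution. We prove \eqref{informal} in two settings.

The first consists of all unitary models with independent uniform phases. It contains the unitary Anderson model \cite{J}, the Chalker--Coddington model of the quantum Hall transition \cite{CC}, and the Ruijsenaars--Schneider ensembles considered in \cite{BG}. Here there is a version with no error term.

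The second is the Anderson model whose single-site distribution is the convolution of a Cauchy distribution, of any positive width, with any distribution that has a logarithmic moment. Arbitrary, even long-range, hopping is allowed at the price of an error $O(\sqrt{\log N})$. We have not been able to remove the Cauchy component. In particular we do not cover the uniform distribution, for which absolutely continuous spectrum in $d\ge3$ was obtained in the preprint \cite{O}; see \cite{Sa} for the status of that question for Cauchy potentials.

As in \cite{CGK}, we decompose a trace over the sites and average over the potential at one site. We keep the resulting rank one term exactly, instead of bounding it by one. It is an integral of Krein's spectral shift function, and its integral over all scales is the logarithm of an eigenfunction amplitude. What remains is a covariance of two extensive quantities, which we control with Lloyd's method of Cauchy averages \cite{L}.

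Section~\ref{secresults} contains the main results. In Section~\ref{secapplic} we apply them to the number variance, to the spectral type in infinite volume, and to an ensemble in which $D_1$ can be computed. The main results are proved in Section~\ref{secproofs}. Appendix~\ref{appsa} recalls spectral averaging and Appendix~\ref{appcauchy} collects the facts about Cauchy averages that we use.

\section{Entropy identities}\label{secresults}

\subsection{Models with random phases}

Let
\begin{equation}\label{defU}
U=DU_0,\qquad D=\operatorname{diag}(\e^{i\theta_x})_{x\in\Lambda},
\end{equation}
where the $\theta_x$ are independent and uniform on $[0,2\pi]$, and $U_0$ is any unitary matrix, deterministic or random and independent of $D$. The time reversal invariant form $D^{1/2}U_0D^{1/2}$ is included, since it is conjugate to $U$ by a diagonal unitary. With $\lambda_j,\vphi_j$ denoting the eigenvalues and eigenvectors of $U$, the mean entropy and the form factor are
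\[
s=\frac1N\,\E\sum_jS(\vphi_j),\qquad K(m)=\frac1N\,\E\abs{\tr U^m}^2 .
\]

\begin{theorem}\label{thmU}
The spectrum of $U$ is almost surely simple, and
\begin{equation}\label{exact}
s=\frac1N\,\E\sum_{j\ne l}\log\abs{\lambda_j-\lambda_l}=\sum_{m=1}^\infty\frac{1-K(m)}m .
\end{equation}
Moreover, with an absolute constant $C$,
\begin{equation}\label{exact2}
\Bigl|\,s+\sum_{m=1}^\infty\Bigl(1-\frac1N\Bigr)^m\frac{K(m)}m-\log N\Bigr|\le C .
\end{equation}
\end{theorem}

For example, a Haar unitary has $K(m)=\min(m/N,1)$, and \eqref{exact} gives $s=\frac12+\dots+\frac1N$, the known mean entropy of a uniformly distributed unit vector.

\subsection{The Anderson model}

From now on the $V_x$ in \eqref{defH} have the Cauchy density
\[
p(v)=\frac1\pi\,\frac\gamma{v^2+\gamma^2},\qquad\gamma>0 .
\]
Any other randomness is placed in $H_0$, which is independent of $V$ and satisfies
\begin{equation}\label{logmom}
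\E\log(1+\norm{H_0\delta_x})\le M\quad\text{for all }x\in\Lambda .
\end{equation}
We distinguish two cases.
\begin{itemize}
\item[(A)] \emph{The Anderson model.} $\Lambda$ is a cube in $\Z^d$ and $H_0=-\Delta+W$, where $\Delta$ is the centered discrete Laplacian with Dirichlet or periodic boundary conditions and $W$ is a potential with independent identically distributed values.
\item[(B)] \emph{The generalized Anderson model.} $\Lambda$ is any finite ordered set, and the vectors $(H_0(x,y))_{y\le x}$, $x\in\Lambda$, are independent.
\end{itemize}
Case (B) contains case (A), every deterministic $H_0$ satisfying \eqref{logmom}, and critical power-law random band matrices. Conditioning on $H_0$ shows that \eqref{wegner} and \eqref{minami} hold with $\rho_\infty=(\pi\gamma)^{-1}$. The spectrum is almost surely simple (Appendix~\ref{appsa}).

By a \emph{kernel} we mean a bounded real Borel function $w(\lambda,t)$ that vanishes for $\lambda$ outside a bounded set. We put
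\begin{equation}\label{defC}
X(\lambda)=\tr w(\lambda,H),\quad\overline X(\lambda)=\E X(\lambda),\quad
\cC(w)=\E\sum_j\bigl\{X(\lambda_j)-\overline X(\lambda_j)\bigr\}.
\end{equation}
Thus $\cC(w)$ is the integral of $w$ against the covariance of the eigenvalue counting measure. For instance, $w(\lambda,t)=\one_I(\lambda)\one_I(t)$ gives $\cC(w)=\Var\tr P(I)$.

Let $\ell_\eta(t)=\eta^2/(t^2+\eta^2)$. For a bounded interval $J$ of positive length, the mean entropy and the compressibility at resolution $\eta$ are
\begin{equation}\label{defchi}
s_\Lambda(J)=\frac{\E\sum_{\lambda_j\in J}S(\vphi_j)}{\E\tr P(J)},\qquad
\chi_\Lambda(J,\eta)=\frac{\cC\bigl(\one_J(\lambda)\,\ell_\eta(t-\lambda)\bigr)}{\E\tr P(J)} .
\end{equation}
The second quantity depends only on the one- and two-point functions of the eigenvalues. It equals $1$ for a Poisson process. For a stationary process with form factor $K$ it equals $\eta\int_0^\infty\e^{-\eta t}K(t)\,\d t$; if $\ell_\eta$ is replaced by $(1-\abs t/\eta)_+$, it becomes the variance to mean ratio for an interval of length $\eta$.

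\begin{theorem}\label{thmH}
Let $E_0>0$. For every interval $J\subset[-E_0,E_0]$ of positive length,
\begin{equation}\label{main}
\Bigl|\,s_\Lambda(J)-\int_{1/N}^1\bigl(1-\chi_\Lambda(J,\eta)\bigr)\frac{\d\eta}\eta\Bigr|\le
\begin{cases}C&\text{in case \textup{(A)}},\\ C\sqrt{\log N}&\text{in case \textup{(B)}}.\end{cases}
\end{equation}
The constant depends only on $\gamma$, $M$, $E_0$ and, in case \textup{(A)}, on $d$.
\end{theorem}

Since $C$ does not depend on $J$, the interval may shrink with $N$, for instance to a mobility edge.

\begin{corollary}[The Bogomolny--Giraud relation]\label{corBG}
Along any sequence of models \textup{(B)} and intervals $J$ with $N\to\infty$ and $\gamma,M,E_0$ fixed,
\begin{equation}\label{BGavg}
\frac{s_\Lambda(J)}{\log N}+\frac1{\log N}\int_{1/N}^1\chi_\Lambda(J,\eta)\frac{\d\eta}\eta\longrightarrow1 .
\end{equation}
If $\chi_\Lambda(J,\eta)\to\chi$ whenever $\eta\to0$ and $N\eta\to\infty$, then $D_1=\lim s_\Lambda(J)/\log N$ exists and $\chi+D_1=1$. The same conclusion holds for the models \eqref{defU} if $K(m)\to\chi$ whenever $m\to\infty$ and $m/N\to0$.
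\end{corollary}

\begin{remark}
The existence of a plateau value $\chi$ expresses the scale invariance of a critical system. Without it, the average over scales in \eqref{BGavg} cannot be avoided. A direct sum of $N^{1-\alpha}$ independent Haar unitaries of size $N^\alpha$, $0<\alpha<1$, has $D_1=\alpha$, although $K(m)=1$ for all $m\ge N^\alpha$.
\end{remark}

Theorem~\ref{thmH} rests on a formula for arbitrary kernels. Let $\sigma_x$ be the spectral measure of $H$ in the vector $\delta_x$, let $G_x(z)=\int(t-z)^{-1}\d\sigma_x(t)$, and let $H^{(x)}$ be $H$ with row and column $x$ deleted. Given a kernel $w$, set
\begin{equation}
\Theta_x(\lambda)=\tr w(\lambda,H)-\tr w(\lambda,H^{(x)}).
\end{equation}

\begin{theorem}\label{thmC}
For every kernel $w$,
\begin{equation}\label{covformula}
\cC(w)=\sum_{x\in\Lambda}\E\int\Theta_x(\lambda)\,\d\sigma_x(\lambda)+R(w),
\end{equation}
where
\begin{align}
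\abs{R(w)}&\le C_{\gamma,d}\int\sum_y\E\abs{\Theta_y(\lambda)}\,\d\lambda&&\text{in case \textup{(A)}},\label{RA}\\
\abs{R(w)}&\le C_\gamma\sqrt{N\log N}\int\Bigl(\sum_y\E\,\Theta_y(\lambda)^2\Bigr)^{1/2}\d\lambda&&\text{in case \textup{(B)}}.\label{RB}
\end{align}
\end{theorem}

In the main term $\Theta_x$ is evaluated at eigenvalues of $H$, while in the remainder it is evaluated at deterministic energies.

We record how $\Theta_x$ is computed. Let $\xi_x(t)$ be the number of eigenvalues of $H$ below $t$ minus that of $H^{(x)}$. By interlacing, $\xi_x\in\{0,1\}$. By Cramer's rule,
\begin{equation}\label{cramer}
G_x(z)=\frac{\det(H^{(x)}-z)}{\det(H-z)},\qquad\text{so}\qquad\xi_x(t)=\frac1\pi\arg G_x(t+i0)\quad\text{for a.e.\ }t.
\end{equation}
This is Krein's spectral shift function \cite{Si}. If $w(\lambda,t)=\one_J(\lambda)k(t-\lambda)$, where $k$ is absolutely continuous, $k'\in L^1$ and $k(\pm\infty)=0$, then
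\begin{equation}\label{krein}
\Theta_x(\lambda)=-\int k'(t)\,\xi_x(\lambda+t)\,\d t,\qquad\lambda\in J.
\end{equation}
In particular $\abs{\Theta_x}\le1$ if $k$ increases to $k(0)=1$ and then decreases. For $0<\eps\le1$ and
\begin{equation}\label{defkappa}
k(t)=\kappa_\eps(t):=\int_\eps^1\ell_\eta(t)\frac{\d\eta}\eta=\frac12\log\frac{t^2+1}{t^2+\eps^2},
\end{equation}
the first formula in \eqref{cramer} gives
\begin{equation}\label{Thetalog}
\Theta_x(\lambda)=\log\abs{G_x(\lambda+i\eps)}-\log\abs{G_x(\lambda+i)},\qquad\lambda\in J.
\end{equation}

\section{Applications}\label{secapplic}

\subsection{The number variance}

Estimate \eqref{minami} bounds the variance of $\tr P(I)$ by a multiple of $\abs IN$ only when $\abs IN$ is bounded. This restriction can now be dropped.

\begin{theorem}\label{thmvar}
In case \textup{(A)}, for every bounded interval $I$,
\[
\Var\tr P(I)\le C_{\gamma,d}\abs IN .
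\]
Consequently $\tr P(I)/\E\tr P(I)\to1$ in probability whenever $I$ stays in a bounded set and $\abs IN\to\infty$.
\end{theorem}

\begin{proof}
For $w(\lambda,t)=\one_I(\lambda)\one_I(t)$, interlacing gives $\abs{\Theta_x}\le\one_I$. The main term in \eqref{covformula} is then at most $\E\tr P(I)$, and the bound follows from \eqref{wegner} and \eqref{RA}. The last statement follows from Chebyshev's inequality and \eqref{lower}.
\end{proof}

The order of the bound is that of independent eigenvalues, and the law of large numbers reaches the scale of the level spacing. No localization is assumed.

\subsection{Compressibility and spectral type}

In case (A), let $\Lambda=\Lambda_L$ be the cube of side $L$. Let $\sigma$ be the spectral measure of $-\Delta+W+V$ on $\ell^2(\Z^d)$ in the vector $\delta_0$. Write $n=\E\sigma$ for the density of states measure, and $n_{\mathrm{pp}}$, $n_{\mathrm{sc}}$ for the expectations of the pure point and singular continuous parts of $\sigma$. Fix a bounded interval $J$ of positive length; then $n(J)>0$ by \eqref{lower}. Define
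\begin{align*}
\Sigma_L(\eta)&=\frac1{\eta\abs{\Lambda_L}}\int_J\Var\tr P([E,E+\eta])\,\d E,\\
D(\eta)&=\frac1{n(J)}\,\E\int_J\frac{\log\sigma([\lambda-\eta,\lambda+\eta])}{\log\eta}\,\d\sigma(\lambda).
\end{align*}
Thus $\Sigma_L/n(J)$ is the usual compressibility averaged over $J$, and $D(\eta)$ is the information dimension of the spectral measure at resolution $\eta$.

\begin{theorem}\label{thmtype}
\textup{(i)} We have
\[
\limsup_{\eta\downarrow0}\,\limsup_{L\to\infty}\abs{\Sigma_L(\eta)-n_{\mathrm{pp}}(J)}\le n_{\mathrm{sc}}(J),
\]
and the same with $n(J)\chi_{\Lambda_L}(J,\eta)$ in place of $\Sigma_L(\eta)$. So the compressibility tends to $1$ if the spectrum in $J$ is almost surely pure point, and to $0$ if it is almost surely purely absolutely continuous.

\textup{(ii)} Whatever the spectral type,
\[
\lim_{\eta\downarrow0}\,\limsup_{L\to\infty}\Bigl|\frac1{\log(1/\eta)}\int_\eta^1\chi_{\Lambda_L}(J,t)\frac{\d t}t+D(\eta)-1\Bigr|=0 .
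\]
If almost surely $\sigma$ has local dimension $\alpha$ at $\sigma$-almost every point of $J$, then $D(\eta)\to\alpha$.

\textup{(iii)} If
\begin{equation}\label{bounded}
\liminf_{L\to\infty}\int_{1/\abs{\Lambda_L}}^1\bigl(1-\chi_{\Lambda_L}(J,\eta)\bigr)\frac{\d\eta}\eta<\infty,
\end{equation}
then the spectrum in $J$ is almost surely pure point.
\end{theorem}

\begin{remark}
In (i) and (ii) the volume tends to infinity before $\eta$ tends to zero, so these statements do not concern the scale of the level spacing. Part (iii) is a converse to Minami's theorem, in that it deduces localization from nearly Poissonian correlations on all scales. Condition \eqref{bounded} does hold when the eigenfunction correlators are summable, that is, when $\E\sum_{\lambda_j\in J}\norm{\vphi_j}_1^2\le CN$. This follows from \eqref{main}, because $S(\vphi)\le2\log\norm\vphi_1\le\norm\vphi_1^2$.
\end{remark}

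\begin{proof}[Proof of Theorem~\ref{thmtype}]
We first take the infinite volume limit. For any probability measure on $\R$, let $G$ be its Stieltjes transform, let $\xi=\pi^{-1}\arg G(\cdot+i0)\in[0,1]$, and define $\Theta$ by \eqref{krein}. The function $\arg G$ is the Poisson integral of $\pi\xi$. Hence weak convergence of measures implies weak-$*$ convergence of $\xi$, and so pointwise convergence of $\Theta$. The latter is uniform on $J$, since translations of $k'$ are continuous in $L^1$.

If $x_L\in\Lambda_L$ and the distance from $x_L$ to the boundary diverges, then, after translating $x_L$ to the origin, $\sigma_{x_L}\to\sigma$ weakly by strong resolvent convergence. Almost surely $\sigma$ has no atom at the endpoints of $J$, by \eqref{wegner}. As $\abs\Theta\le\norm{k'}_1$, bounded convergence gives
\begin{equation}\label{thermo}
\begin{split}
\frac1N\sum_x\E\int_J\Theta_x\,\d\sigma_x&\longrightarrow\E\int_J\Theta\,\d\sigma,\\
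\frac1N\sum_x\E\int_J\abs{\Theta_x}\,\d\lambda&\longrightarrow\E\int_J\abs\Theta\,\d\lambda,
\end{split}
\end{equation}
where from now on $G,\xi,\Theta$ are associated with $\sigma$. Likewise $N^{-1}\E\tr P(J)\to n(J)$.

(i) Take $k(t)=k_1(t/\eta)$, with $k_1(t)=(1+t^2)^{-1}$ or $k_1(t)=(1-\abs t)_+$, and $w(\lambda,t)=\one_J(\lambda)k(t-\lambda)$. The first choice gives $\chi_{\Lambda_L}$. For the second, note that $N\Sigma_L(\eta)=\cC(\tilde w)$ with
\[
\tilde w(\lambda,t)=\frac1\eta\int_J\one_{[E,E+\eta]}(\lambda)\one_{[E,E+\eta]}(t)\,\d E .
\]
We have $\tilde w=w$ unless $\lambda$ is within $\eta$ of an endpoint of $J$, and $\abs{\Theta_x}\le1$ for both kernels. By Theorem~\ref{thmC} and \eqref{wegner}, $\abs{\cC(\tilde w)-\cC(w)}\le C\eta N$. In view of \eqref{covformula}, \eqref{RA} and \eqref{thermo}, it remains to find the limit as $\eta\downarrow0$ of
\[
\Theta(\lambda)=-\int k_1'(t)\,\xi(\lambda+\eta t)\,\d t\in[-1,1].
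\]
At a Lebesgue point of $\xi$ the limit is $-\xi(\lambda)\int k_1'=0$. So the remainder and the contribution of the absolutely continuous part of $\sigma$ both vanish in the limit. At an atom $\lambda$ of $\sigma$ we have $\eta G(\lambda+\eta\zeta)\to-\sigma(\{\lambda\})/\zeta$ for $\Im\zeta>0$. Therefore $\xi(\lambda+\eta\,\cdot)\to\one_{]0,\infty[}$ weak-$*$, and $\Theta(\lambda)\to k_1(0)=1$. The singular continuous part contributes at most $n_{\mathrm{sc}}(J)$ in absolute value.

(ii) Take $k=\kappa_\eta$. By \eqref{covformula}, \eqref{RA}, \eqref{Thetalog}, Lemma~\ref{lemlog} and \eqref{thermo},
\[
\limsup_{L\to\infty}\Bigl|n(J)\int_\eta^1\chi_{\Lambda_L}(J,t)\frac{\d t}t-\E\int_J\log\frac{\abs{G(\lambda+i\eta)}}{\abs{G(\lambda+i)}}\,\d\sigma\Bigr|\le C .
\]
The denominator contributes a constant, by \eqref{logmom} and the bound \eqref{Gi} below, which also holds in infinite volume. Put $m(\lambda)=\sigma([\lambda-\eta,\lambda+\eta])$. Then $\eta\abs{G(\lambda+i\eta)}\ge m(\lambda)/2$. For an upper bound, cut $J$ into intervals $I$ of length $\eta$, and use $\int_Im^{-1}\d\sigma\le1$:
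\[
\int_J\frac{\eta\abs{G(\lambda+i\eta)}}{m(\lambda)}\,\d\sigma(\lambda)
\le\int\sum_I\frac\eta{\max(\eta,\dist(t,I))}\,\d\sigma(t)\le C\log\frac1\eta
\]
for $\eta\le\frac12$. By Jensen's inequality, as $\eta\downarrow0$,
\[
\E\int_J\log\abs{G(\lambda+i\eta)}\,\d\sigma=\E\int_J\log\frac{m(\lambda)}\eta\,\d\sigma+O\Bigl(\log\log\frac1\eta\Bigr).
\]
The first term on the right is $n(J)(1-D(\eta))\log(1/\eta)$, which proves the limit. The same partition shows that $\sigma\{\lambda\in J:m(\lambda)\le\eta^{1+u}\}\le C\eta^u$ for $u>0$. So the nonnegative integrand in $D(\eta)$ is uniformly integrable, and the last claim of (ii) follows.

(iii) We have $\abs{\vphi_j(x)}^2\le\eta\Im G_x(\lambda_j+i\eta)\le1$. Hence
\[
\frac1N\,\E\sum_{\lambda_j\in J}S(\vphi_j)\ge\frac1N\sum_x\E\int_J-\log\bigl(\eta\Im G_x(\lambda+i\eta)\bigr)\,\d\sigma_x .
\]
Let $L\to\infty$, using Fatou's lemma, and then $\eta\downarrow0$, using $\eta\Im G(\lambda+i\eta)\downarrow\sigma(\{\lambda\})$. This gives
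\[
\E\int_J-\log\sigma(\{\lambda\})\,\d\sigma(\lambda)\le n(J)\liminf_{L\to\infty}s_{\Lambda_L}(J).
\]
The right side is finite by \eqref{main} and \eqref{bounded}. So $\sigma$ is almost surely pure point in $J$. By translation invariance the same is true at every site.
\end{proof}

\subsection{An exact information dimension}

Fix $0<a<1$ and put $b=\pi a/N$. Let $u=(u_1,\dots,u_N)$ be uniformly distributed on the simplex $u_k\ge0$, $\sum u_k=1$. Let $q_k=kb+\pi(1-a)(u_1+\dots+u_k)$ and
\[
U_0(k,l)=\sqrt{w_k^+}\,\frac{\sin b}{\sin(q_k-q_l+b)}\,\sqrt{w_l^-},\qquad
w_k^\pm=\prod_{r\ne k}\frac{\sin(q_k-q_r\pm b)}{\sin(q_k-q_r)} .
\]
Then $DU_0$ is the unitary Lax matrix of the compact Ruijsenaars--Schneider system, distributed according to Liouville measure. We use the following known consequence of the self-duality of this system \cite{R,FK}, derived in \cite{BGS}: \emph{the gaps between consecutive eigenphases of $DU_0$, listed cyclically from a uniformly chosen eigenvalue, have the law of $\bigl(2\pi(a/N+(1-a)u_k)\bigr)_{k=1}^N$.} The compressibility is $(1-a)^2$, and the next result confirms the value of $D_1$ predicted in \cite{BG}.

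\begin{theorem}
In this ensemble $s=a(2-a)\log N+O_a(1)$. Thus $D_1=1-(1-a)^2$.
\end{theorem}

\begin{proof}
Let $f(t)=\log(2\sin\pi t)$ and $t_k=ak/N+(1-a)(u_1+\dots+u_k)$. By \eqref{exact}, $s=\sum_{k=1}^{N-1}\E f(t_k)$. Also $\sum_{k=1}^{N-1}f(k/N)=\log N$.

For $k\le N/2$, the moments of the beta distribution give
\[
\E t_k=\frac kN,\qquad\Var t_k=\frac{(1-a)^2k(N-k)}{N^2(N+1)},\qquad\E\Bigl|t_k-\frac kN\Bigr|^3\le\frac{Ck^{3/2}}{N^3}.
\]
Moreover $f''(k/N)=-(N/k)^2+O(1)$, and $\abs{f'''}\le C_a(N/k)^3$ on $[ak/N,1-a/2]$, which contains $t_k$. By Taylor's formula,
\[
\E f(t_k)-f(k/N)=-\frac{(1-a)^2}{2k}+O_a(k^{-3/2}+N^{-1}).
\]
The terms $k$ and $N-k$ are equal, and summation gives the result.
\end{proof}

\section{Proofs of the entropy identities}\label{secproofs}

We begin with the unitary case, in which there is no remainder.

\begin{proof}[Proof of Theorem~\ref{thmU}]
By conditioning we may take $U_0$ deterministic. Let $\sigma_x$ be the spectral measure of $U$ in $\delta_x$, and let $U^{(x)}$ be $U$ with row and column $x$ deleted. This is a contraction which does not depend on $\theta_x$.

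For $m\ge1$, $\langle\delta_x,U^m\delta_x\rangle$ is a polynomial in $\e^{i\theta_x}$ without constant term. Hence
\begin{equation}\label{saU}
\text{the average of $\sigma_x$ over $\theta_x$ is the uniform measure on the circle.}
\end{equation}
So almost surely $\sigma_x$ gives no mass to the spectrum of $U^{(x)}$. A multiple eigenvalue of $U$ has, for each $x$, an eigenvector vanishing at $x$, and hence lies in the spectrum of every $U^{(x)}$. It is also an atom of some $\sigma_x$. Thus almost surely there is none.

Taking residues in Cramer's rule gives the eigenvector--eigenvalue identity (see \cite{DPTZ})
\[
\abs{\vphi_j(x)}^2\prod_{l\ne j}\abs{\lambda_j-\lambda_l}=\bigl|\det(\lambda_j-U^{(x)})\bigr| .
\]
Take logarithms, multiply by $\abs{\vphi_j(x)}^2$, and sum over $j$ and $x$:
\[
\sum_{j\ne l}\log\abs{\lambda_j-\lambda_l}-\sum_jS(\vphi_j)=\sum_x\int\log\bigl|\det(\lambda-U^{(x)})\bigr|\,\d\sigma_x(\lambda).
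\]
The integrands are bounded above. By \eqref{saU}, each term on the right has mean zero, since $\int_0^{2\pi}\log\abs{\e^{it}-z}\,\d t=0$ for $\abs z\le1$. This proves the first equality in \eqref{exact}, and shows that $\sum_{j\ne l}\bigl|\log\abs{\lambda_j-\lambda_l}\bigr|$ is integrable.

Next, $\log\abs{1-\e^{it}}=-\sum_{m\ge1}m^{-1}\cos mt$, with partial sums bounded in modulus by $C+\bigl|\log\abs{1-\e^{it}}\bigr|$. Since $\sum_{j\ne l}(\lambda_j\bar\lambda_l)^m=\abs{\tr U^m}^2-N$, dominated convergence gives the second equality.

For \eqref{exact2} we need the unitary form of \eqref{minami}, obtained by the argument of \cite{CGK}. Let $n_I=\sum_x\sigma_x(I)$ count the eigenvalues in an arc $I$, and let $n_I^x$ be the same count with $\theta_x$ replaced by an independent copy. By interlacing $n_I-1\le n_I^x$, so \eqref{saU} gives
\begin{equation}\label{minamiU}
\E\,n_I(n_I-1)\le\sum_x\E\,\sigma_x(I)\,n_I^x=\Bigl(\frac{N\abs I}{2\pi}\Bigr)^2=(\E n_I)^2 .
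\end{equation}
Covering the circle by arcs, we see that the expected number of pairs $j\ne l$ with $\abs{\lambda_j-\lambda_l}\le t$ is at most $CN^2t$. Let $r=1-1/N$. Then
\begin{align*}
\sum_{m\ge1}r^m\frac{1-K(m)}m-s&=\frac1N\,\E\sum_{j\ne l}\log\frac{\abs{\lambda_j-r\lambda_l}}{\abs{\lambda_j-\lambda_l}}\\
&=\frac{N-1}2\log r+\frac1{2N}\,\E\sum_{j\ne l}\log\Bigl(1+\frac1{rN^2\abs{\lambda_j-\lambda_l}^2}\Bigr).
\end{align*}
The first term is bounded. The second lies between $0$ and $CN\int_0^\infty\log(1+2(Nt)^{-2})\,\d t$, which is a constant. As $\sum_mr^m/m=\log N$, this is \eqref{exact2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
By \eqref{sa}, the average of $\sigma_x$ over $V_x$ has a density $g_x(\lambda)\le(\pi\gamma)^{-1}$, which depends on $H_0$ and on the $V_y$ with $y\ne x$. The eigenvalue counting measure is $\sum_x\sigma_x$, and $X-\Theta_x$ does not depend on $V_x$. Therefore
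\begin{align*}
\cC(w)&=\sum_x\E\int\Theta_x\,\d\sigma_x+\sum_x\E\int(X-\Theta_x-\overline X)\,\d\sigma_x\\
&=\sum_x\E\int\Theta_x\,\d\sigma_x+\sum_x\int\E\bigl\{g_x\,(X-\Theta_x-\overline X)\bigr\}\,\d\lambda .
\end{align*}
With $Y=\sum_xg_x$, this is \eqref{covformula} with
\begin{equation}\label{remainder}
R(w)=\int\Cov\bigl(Y(\lambda),X(\lambda)\bigr)\,\d\lambda-\sum_x\int\E\,g_x(\lambda)\Theta_x(\lambda)\,\d\lambda .
\end{equation}
The last term satisfies both \eqref{RA} and \eqref{RB}, because $g_x$ is bounded. It remains to estimate the covariance at a fixed $\lambda$, which we drop from the notation.

\emph{Case} (A). Fix $x$ and list the sites $y_1,\dots,y_N=x$ in order of decreasing graph distance from $x$. Let $\mathcal F_m$ be generated by $(W_y,V_y)$ for $y=y_1,\dots,y_m$, and put $d_mF=\E(F\mid\mathcal F_m)-\E(F\mid\mathcal F_{m-1})$. Then
\[
\Cov(g_x,X)=\sum_m\E\,(d_mg_x)(d_mX).
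\]
If $\dist(x,y_m)=r\ge1$, then $\mathcal F_m$ and $\mathcal F_{m-1}$ involve only sites at distance greater than $r-1$ from $x$. So Lemma~\ref{lemdecay} gives $\abs{d_mg_x}\le C\e^{-cr}$; for $r=0$ this bound is trivial. Since $X-\Theta_{y}$ does not depend on $(W_y,V_y)$, we have $d_mX=d_m\Theta_{y_m}$. Hence
\[
\abs{\Cov(g_x,X)}\le C\sum_y\e^{-c\dist(x,y)}\,\E\abs{\Theta_y}.
\]
Summing over $x$ gives \eqref{RA}.

\emph{Case} (B). No spatial decay is available here. Instead we show that $Y$ has little weight on functions of few variables. Condition on $H_0$. For $A\subset\Lambda$ let $\E_A$ denote integration over $(V_x)_{x\in A}$, and let $Q_y=1-\E_{\{y\}}$. We use the orthogonal (Hoeffding) decomposition of a square integrable function of $V$ \cite{ES}:
\[
F=\sum_{m=0}^NF_m,\qquad F_m=\sum_{\abs B=m}\Bigl(\prod_{y\in B}Q_y\Bigr)\E_{\Lambda\setminus B}F .
\]
With $\norm\cdot$ the $L^2$ norm in $V$, we have
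\begin{equation}\label{Xlevels}
\sum_mm\norm{X_m}^2=\sum_y\norm{Q_yX}^2\le\sum_y\norm{\Theta_y}^2 .
\end{equation}

Fix $y$ and $0<\delta\le\frac12$. Let $A$ be a random subset of $\Lambda\setminus\{y\}$ that contains each site independently with probability $\delta$. Write $\mathbf E$ for the average over $A$, and $T_y=\mathbf E\,\E_A$. This operator multiplies $Q_yF_m$ by $(1-\delta)^{m-1}$. Since $g_x$ does not depend on $V_x$, we have $Q_yg_y=0$, and $T_yg_x=\delta^{-1}\mathbf E\{\one_A(x)\E_Ag_x\}$ for $x\ne y$. Thus
\[
T_yQ_yY=\frac1\delta\,\mathbf E\Bigl\{Q_y\sum_{x\in A}\E_Ag_x\Bigr\}.
\]
By \eqref{gdef} and \eqref{lloyd},
\[
\sum_{x\in A}\E_Ag_x=\lim_{\eps\downarrow0}\frac1\pi\Im\tr\one_A(H^A-\lambda-i\eps)^{-1}\one_A .
\]
By \eqref{absorb}, the matrix under the trace has norm at most $1/\gamma$. A change of $V_y$ changes it by a matrix of rank at most one, and so changes its trace by at most $2/\gamma$. We conclude that $\norm{T_yQ_yY}\le2/(\pi\gamma\delta)$. Summing the squares over $y$,
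\[
\sum_{m\ge1}m(1-\delta)^{2(m-1)}\norm{Y_m}^2\le\frac{4N}{(\pi\gamma\delta)^2}.
\]
Choose $\delta=2^{-j-1}$ and keep the terms with $2^j\le m<2^{j+1}$, for which $(1-\delta)^{2(m-1)}\ge\frac1{16}$. The sum of $m^{-1}\norm{Y_m}^2$ over this range is then at most $C_\gamma N$. There are at most $1+\log_2N$ such ranges, so
\begin{equation}\label{Ylevels}
\sum_{m\ge1}\frac{\norm{Y_m}^2}m\le C_\gamma N\log N .
\end{equation}
By \eqref{Xlevels}, \eqref{Ylevels} and the inequalities of Cauchy--Schwarz and Jensen,
\[
\E\abs{\Cov(Y,X\mid H_0)}\le C_\gamma\sqrt{N\log N}\Bigl(\sum_y\E\,\Theta_y^2\Bigr)^{1/2}.
\]

It remains to bound $\Cov(\E_\Lambda Y,\E_\Lambda X)$. Apply the Efron--Stein inequality \cite{ES} to the independent variables $\bigl((H_0(x,y))_{y\le x},V_x\bigr)$, $x\in\Lambda$. As $H^{(x)}$ does not depend on the $x$-th of them,
\[
\Var\E_\Lambda X\le\Var X\le\sum_x\E\,\Theta_x^2 .
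\]
By \eqref{lloyd}, $\E_\Lambda Y=\tr p(H_0-\lambda)$. Deleting a row and column changes this trace by at most $\norm{p'}_1$, so $\Var\E_\Lambda Y\le N\norm{p'}_1^2$. This completes the proof of \eqref{RB}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmH}]
Write $\nu=\E\tr P(J)$, and let $e_N$ be $1$ in case (A) and $\sqrt{\log N}$ in case (B). By \eqref{lloyd} and Jensen's inequality,
\[
\E g_x(\lambda)=\E\langle\delta_x,p(H_0-\lambda)\delta_x\rangle\ge\frac\gamma\pi\,\E\frac1{\gamma^2+\norm{(H_0-\lambda)\delta_x}^2}.
\]
By \eqref{logmom}, $\norm{H_0\delta_x}\le\e^{2M}$ with probability at least $\frac12$. Hence
\begin{equation}\label{lower}
\nu\ge c\abs JN,\qquad c=c(\gamma,M,E_0)>0.
\end{equation}

Let $0<\eps<1/N$, and apply Theorem~\ref{thmC} to $w=\one_J(\lambda)\kappa_\eps(t-\lambda)$. By \eqref{defchi} and \eqref{defkappa}, $\cC(w)=\nu\int_\eps^1\chi_\Lambda(J,\eta)\,\d\eta/\eta$. Using \eqref{Thetalog} and $\nu=\sum_x\E\sigma_x(J)$, we get
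\begin{equation}\label{three}
\begin{split}
\nu\int_\eps^1\bigl(1-\chi_\Lambda(J,\eta)\bigr)\frac{\d\eta}\eta
={}&-\sum_x\E\int_J\log\bigl(\eps\abs{G_x(\lambda+i\eps)}\bigr)\,\d\sigma_x\\
&+\sum_x\E\int_J\log\abs{G_x(\lambda+i)}\,\d\sigma_x-R(w).
\end{split}
\end{equation}
By Lemma~\ref{lemlog}, \eqref{RA} and \eqref{RB}, $\abs{R(w)}\le C\abs JNe_N$ uniformly in $\eps$.

Consider the first term on the right of \eqref{three}. We have $\abs{\vphi_j(x)}^2\le\eps\abs{G_x(\lambda_j+i\eps)}\le1$. Since the spectrum is simple, the middle quantity tends to $\abs{\vphi_j(x)}^2$ as $\eps\downarrow0$. As $S(\vphi_j)\le\log N$, dominated convergence shows that this term tends to $\nu s_\Lambda(J)$.

For the second term, Jensen's inequality gives
\begin{equation}\label{Gi}
1\ge\abs{G_x(\lambda+i)}\ge\Im G_x(\lambda+i)\ge\frac1{1+\norm{(H-\lambda)\delta_x}^2}.
\end{equation}
So for $\lambda\in J$,
\[
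\bigl|\log\abs{G_x(\lambda+i)}\bigr|\le\phi(V_x),\qquad\phi(v)=2\log\bigl(1+\abs v+E_0+\norm{H_0\delta_x}\bigr).
\]
By \eqref{sa}, the average of $\phi(V_x)\sigma_x(J)$ over $V_x$ is at most $\norm{p\phi}_\infty\abs J$, and $\E\norm{p\phi}_\infty\le C$ by \eqref{logmom}. The second term is therefore at most $C\abs JN$ in absolute value.

Finally we remove the range $\eps<\eta<1/N$ from the left side. Since $\ell_\eta(0)=1$,
\[
\nu\bigl(1-\chi_\Lambda(J,\eta)\bigr)=\E\sum_{\lambda_j\in J}\overline X(\lambda_j)-\E\sum_{\lambda_j\in J}\sum_{l\ne j}\ell_\eta(\lambda_l-\lambda_j),
\]
where now $\overline X(\lambda)=\E\tr\ell_\eta(H-\lambda)$. By \eqref{wegner} the first term is at most $\pi\rho_\infty^2\eta\abs JN^2$. For the second, cut $J$ into short intervals $I_1$, apply \eqref{minami} with $I_2$ the $t$-neighborhood of $I_1$, and let the mesh tend to zero. This shows that the expected number of pairs $l\ne j$ with $\lambda_j\in J$ and $\abs{\lambda_l-\lambda_j}\le t$ is at most $2t\rho_\infty^2\abs JN^2$. So the second term obeys the same bound as the first. Hence
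\[
\nu\int_0^{1/N}\abs{1-\chi_\Lambda(J,\eta)}\frac{\d\eta}\eta\le C\abs JN .
\]
Letting $\eps\downarrow0$ in \eqref{three} and dividing by $\nu$, we obtain \eqref{main} from \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corBG}]
Dividing \eqref{main} by $\log N$ gives \eqref{BGavg}. Under the plateau hypothesis, for every $\eps>0$ there is a $T$ such that $\abs{\chi_\Lambda(J,\eta)-\chi}\le\eps$ for $T/N\le\eta\le1/T$. The remaining values of $\eta$ have logarithmic measure $2\log T$. On them $\abs{\chi_\Lambda}\le C\sqrt{\log N}$, by Theorem~\ref{thmC}, the bound $\abs{\Theta_x}\le1$, and \eqref{lower}. So the average in \eqref{BGavg} tends to $\chi$.

In the unitary case we use \eqref{exact2}. By rotation invariance and \eqref{minamiU},
\[
\frac{2N}{\pi^2}\sum_{m\ge1}K(m)\frac{\sin^2(m\abs I/2)}{m^2}=\Var n_I\le\frac{N\abs I}{2\pi}.
\]
Taking $\abs I=1/m_0$ gives $\sum_{m\le m_0}K(m)\le Cm_0$ for all $m_0\ge1$. The ranges $m<T$ and $m>N/T$ therefore contribute $O(1+\log T)$ to the sum in \eqref{exact2}, and we conclude as before.
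\end{proof}

\appendix

\section{Spectral averaging}\label{appsa}

We recall the exact form of spectral averaging in finite volume; see \cite{Si} for the general theory. By the Schur complement formula, $G_x(z)=(V_x-h_x(z))^{-1}$, where
\[
h_x(z)=z-H_0(x,x)+\langle b,(H^{(x)}-z)^{-1}b\rangle,\qquad b=(H_0(y,x))_{y\ne x}.
\]
The rational function $h_x$ does not depend on $V_x$, and $h_x'\ge1$ on $\R$ away from its poles. When $V_x=v$, the measure $\sigma_x$ consists of an atom of mass $1/h_x'(\lambda)$ at each solution of $h_x(\lambda)=v$. Changing variables on each interval between poles, we find for Borel functions $\phi,f\ge0$ that
\begin{equation}\label{sa}
\E_{\{x\}}\Bigl\{\phi(V_x)\int f\,\d\sigma_x\Bigr\}=\int f(\lambda)\,(p\phi)(h_x(\lambda))\,\d\lambda .
\end{equation}
In particular $\E_{\{x\}}\sigma_x$ has the density
\begin{equation}\label{gdef}
g_x(\lambda)=p(h_x(\lambda))=\lim_{\eps\downarrow0}\frac1\pi\Im\E_{\{x\}}G_x(\lambda+i\eps),
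\end{equation}
with $p(\infty)=0$. The convergence holds at every $\lambda$ and is bounded, because $\E_{\{x\}}G_x(z)=(-i\gamma-h_x(z))^{-1}$.

By \eqref{sa}, almost surely $\sigma_x$ gives no mass to the spectrum of $H^{(x)}$. As in the proof of Theorem~\ref{thmU}, it follows that the spectrum of $H$ is almost surely simple.

\section{Cauchy averages}\label{appcauchy}

For $A\subset\Lambda$, let $H^A$ be $H$ with $V_x$ replaced by $-i\gamma$ for all $x\in A$. If $\Im z>0$, then $(H-z)^{-1}$ is a bounded holomorphic function of the $V_x$ in the lower half-plane. Poisson's formula gives Lloyd's identity \cite{L}
\begin{equation}\label{lloyd}
\E_A(H-z)^{-1}=(H^A-z)^{-1}.
\end{equation}
If $(H^A-z)\psi=f$ with $f$ supported in $A$, then $\gamma\norm{\one_A\psi}^2\le\abs{\Im\langle\psi,f\rangle}\le\norm{\one_A\psi}\norm f$. Hence
\begin{equation}\label{absorb}
\norm{\one_A(H^A-z)^{-1}\one_A}\le1/\gamma .
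\end{equation}

\begin{lemma}\label{lemlog}
For all $x\in\Lambda$, $\lambda\in\R$ and $0<\eps\le1$,
\[
\E\Bigl(\log\frac{\abs{G_x(\lambda+i\eps)}}{\abs{G_x(\lambda+i)}}\Bigr)^2\le\pi^2+\log^2(1+\gamma^{-1}).
\]
\end{lemma}

\begin{proof}
Fix $H_0$. Since $\Im G_x(z)>0$ when $\Im z>0$ and all $\Im V_y\le0$, the function
\[
\Phi(V)=\log G_x(\lambda+i\eps)-\log G_x(\lambda+i)
\]
is holomorphic in the product of the lower half-planes, and $\abs{\Im\Phi}<\pi$. Map each half-plane onto the unit disc with $-i\gamma\mapsto0$, so that the Cauchy distribution becomes the uniform one. A holomorphic function on the polydisc with bounded imaginary part belongs to the Hardy space $H^2$. So $\E_\Lambda\Phi$ is the value $\Phi_0$ at $V\equiv-i\gamma$, and $\E_\Lambda(\Phi-\Phi_0)^2=0$. The second fact says that $\Re\Phi$ and $\Im\Phi$ have the same variance, which is at most $\pi^2$.

Finally, let $m(z)=\langle\delta_x,(H_0-z)^{-1}\delta_x\rangle$. Then
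\[
\Phi_0=\log m(\lambda+i\eps+i\gamma)-\log m(\lambda+i+i\gamma).
\]
Since $\abs{m'(z)}\le\Im m(z)/\Im z$, we get $\abs{\Phi_0}\le\log(1+\gamma^{-1})$.
\end{proof}

\begin{lemma}\label{lemdecay}
In case \textup{(A)}, let $\mathcal G_r$ be generated by the variables $(W_y,V_y)$ with $\dist(x,y)>r$. There are constants $C,c>0$, depending only on $\gamma$ and $d$, such that for all $\lambda\in\R$ and integers $r\ge0$,
\[
\abs{\E(g_x(\lambda)\mid\mathcal G_r)-\E g_x(\lambda)}\le C\e^{-cr}.
\]
\end{lemma}

\begin{proof}
As $g_x$ is bounded, we may assume $r\ge1$. Let $B'\subset B$ be the balls of radii $r-1$ and $r$ about $x$ in $\Lambda$. For $\Im z>0$ put $\psi=(H^B-z)^{-1}\delta_x$, so that $\psi(x)=\E_BG_x(z)$ by \eqref{lloyd}. Let $\Gamma=(H_{0,B'}-i\gamma-z)^{-1}$, where $H_{0,B'}$ is the restriction of $H_0$ to $B'$. Restricting the equation for $\psi$ to $B'$ gives
\[
\psi(x)=\Gamma(x,x)-(\Gamma f)(x),\qquad f=\one_{B'}H_0\one_{B\setminus B'}\psi .
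\]
The vector $f$ is supported at distance $r-1$ from $x$, and $\norm f\le2d/\gamma$ by \eqref{absorb}.

We now use the argument of Combes and Thomas \cite{CT}. Choose $c$ with $2d(\e^c-1)=\gamma/2$. Conjugation by $\e^{-c\dist(x,\cdot)}$ changes $H_{0,B'}$ by at most $\gamma/2$ in norm, so the conjugate of $\Gamma$ has norm at most $2/\gamma$. Therefore $\abs{(\Gamma f)(x)}\le4d\gamma^{-2}\e^{-c(r-1)}$.

Since $\Gamma(x,x)$ depends only on the $W_y$ with $y\in B'$, averaging over $(W_y)_{y\in B}$ shows that $\E(G_x(z)\mid\mathcal G_r)$ is within $C\e^{-cr}$ of a constant. It is then within $2C\e^{-cr}$ of its own mean. Take imaginary parts at $z=\lambda+i\eps$ and let $\eps\downarrow0$, using \eqref{gdef}.
\end{proof}

\end{document}
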